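\documentclass[pre,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bohm's quantum force far from a barrier: an inverse-square law and the recovery of the classical potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has indicated that a Gaussian wavepacket approaching an Eckart barrier feels a barrier-dependent quantum force where the classical force is negligible. We prove this effect and find its exact large-distance law. At every time $t>0$, the quantum force at a large distance $|q|$ from a barrier of inverse width $\beta$ is an attraction of magnitude $\pi\hbar/(\beta tq^2)+O(|q|^{-3})$. The leading term is independent of the height of the barrier and of the packet. Particles that start far away receive a quantum impulse that grows as the square of their initial distance, while the classical force on them tends to zero. We also prove that, for a moving Gaussian and any smooth potential that is bounded with all its derivatives, the quantum force on an arbitrarily small interval, during an arbitrarily short initial time, determines the potential on the whole line up to a constant.
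\end{abstract}
\maketitle

\section{Introduction}

In the de Broglie-Bohm theory a particle obeys Newton's law with an additional force, built from the amplitude of its wave function \cite{bohm,holland}. This quantum force has long been used to picture scattering and tunneling \cite{dewdney,maddox}, and to explain how a change in a barrier reaches distant parts of a packet \cite{ali}. Santana, Cruz, Lima and Prudente \cite{santana} computed it by finite differences along three trajectories of a Gaussian packet incident on an Eckart barrier \cite{eckart}. They saw it depart from its free value before the particles reached the barrier, and compared this with the Aharonov-Bohm effect \cite{ab}. Their evidence concerns one set of parameters. It leaves open how the force depends on distance, which potentials produce it, and what it reveals about them.

Analytical studies have treated the transmitted packet for the Eckart potential \cite{cal} and for potentials of finite range \cite{cordero}, and the trajectories of a specially built packet in a reflectionless well \cite{mousavi}. It is also a classical idea that complex singularities control exponentially small amplitudes at high energy \cite{landau}. To our knowledge, the quantum force far from the barrier at a finite time has not been determined.

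For the recovery of the potential, the closest result is that of Imanuvilov and Yamamoto \cite{iy}. They determine a one-dimensional potential from the Cauchy data of one solution with nonvanishing initial value, and these data include the phase. The holographic theorem of time-dependent density functional theory uses only the density in a subregion, but needs a real-analytic potential \cite{zheng,llo}. Pineau, Ramos and Taylor \cite{prt} recover the phase from the density, when the potential is given and the density is known on the whole line.

Here we obtain two results. The first concerns the model of Ref.~\cite{santana}, for all values of its parameters. We show that the exponentially short-ranged barrier produces an inverse-square quantum force, and we find the motion of the distant particles. The second concerns general potentials. We show that the quantum force in a small space-time window fixes the classical force everywhere, with no phase data and no assumption of analyticity or decay. All derivations are analytical.

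\section{de Broglie-Bohm Equations of Motion}

We set $\hbar=m=1$. Let $\mathcal V$ be the class of real, smooth, time-independent potentials on the line that are bounded together with each of their derivatives. For $V\in\mathcal V$, put $H=-\frac12\partial_q^2+V$ and $\Psi=e^{-itH}\psi_0$, with
\begin{equation}
\psi_0(q)=\left(\frac{2\gamma}{\pi}\right)^{1/4}\exp\left[-\gamma(q-q_0)^2+ip_0(q-q_0)\right],\qquad \gamma>0 .
\label{gauss}
\end{equation}
The domain of $H^n$ is the Sobolev space of order $2n$, and it contains $\psi_0$ for every $n$. Hence $\Psi$ is smooth in $(q,t)$.

Away from the nodes, write $\Psi=Re^{iS}$, $h=\ln R$ and $v=S'$, where primes denote spatial derivatives. The quantum potential is $Q=-R''/2R$. The classical and quantum forces are
\begin{equation}
F_C=-V',\qquad F_Q=-Q'=\tfrac12\left(h''+h'^2\right)' .
\label{force}
\end{equation}
The Schr\"odinger equation gives
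\begin{equation}
\partial_th=-vh'-\tfrac12v',\qquad \partial_tv=-vv'+F_C+F_Q .
\label{hydro}
\end{equation}
The trajectory $X(t,y)$ that starts at $y$ solves $\dot X=v(X,t)$. Along it,
\begin{equation}
\ddot X=F_C+F_Q,\qquad R^2\,\partial_yX=|\psi_0(y)|^2,\qquad \frac{dS}{dt}=\tfrac12\dot X^2-V-Q,
\label{lagr}
\end{equation}
with $\dot X(0,y)=p_0$. For almost every $y$ the trajectory exists for all times and meets no node \cite{berndl}. By the continuity equation, the probability to the right of a trajectory is constant in time.

\section{Temporal Propagation Through the Scattering States}
\label{sec:prop}

We place the center of the Eckart barrier at the origin,
\begin{equation}
V(q)=V_0\frac{e^{\beta q}}{(1+e^{\beta q})^2},\qquad V_0>0,\quad\beta>0 .
\label{eckart}
\end{equation}
With $x=\beta q/2$, $\tau=\beta^2t/4$ and $\lambda=2V_0/\beta^2$, the equation becomes $2i\partial_\tau\Psi=(-\partial_x^2+\lambda\sech^2x)\Psi$. The initial value is $\phi(x)=\psi_0(2x/\beta)$. Its transform $\hat\phi(p)=\int e^{-ipx}\phi(x)\,dx$ is entire and has Gaussian decay in every horizontal strip. Below, $C$ and the constants in $O(\cdot)$ may depend on the fixed parameters, and $(a)_n=a(a+1)\cdots(a+n-1)$.

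Define $a,b$ by $a+b=1$, $ab=\lambda$ and $0<\Re a\le\Re b$, and let $z(x)=1/(1+e^{-2x})$. The solution of energy $k^2/2$ that behaves as $e^{-ikx}$ at $-\infty$, and the transmission amplitude, are \cite{eckart,landau}
\begin{equation}
f(x,k)=e^{-ikx}\,{}_2F_1\big(a,b;1-ik;z(x)\big),\qquad
T(k)=\frac{\Gamma(a-ik)\Gamma(b-ik)}{\Gamma(-ik)\Gamma(1-ik)} .
\end{equation}
There are no bound states. The resolvent of $-\partial_x^2+\lambda\sech^2x$ at $k^2$ has the kernel $iT(k)f(-x,k)f(y,k)/2k$ for $x\ge y$. Stone's formula therefore gives the usual expansion
\begin{equation}
\Psi=\frac1{2\pi}\int_{-\infty}^{\infty}e^{-ik^2\tau/2}\,T(k)f(-x,k)A(k)\,dk,\qquad
A(k)=\int_{-\infty}^\infty f(y,k)\phi(y)\,dy .
\label{spectral}
\end{equation}
The ordering of $x$ and $y$ has dropped out. Indeed, $T[f(-x,k)f(y,k)-f(-y,k)f(x,k)]$ solves the stationary equation with value $0$ and slope $2ik$ at $x=y$, so it is odd in $k$.

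The large-distance behavior of $\Psi$ comes from the exponentially small part of $A$ at large $k$. We first write $A$ in a form that displays this part. Introduce the positive, bounded sequence
\begin{equation}
c_n=\frac{(a)_n(b)_n}{n!\,(n-1)!}=\lambda\prod_{j=1}^{n-1}\left(1+\frac{\lambda}{j(j+1)}\right),\qquad n\ge1 .
\end{equation}
For real $k$, the hypergeometric series in $A$ is dominated by $1+C\sum_n z^n/n=1+C\ln(1+e^{2y})$, so it can be integrated term by term. Taking $z$ as the variable in Euler's beta integral, we have
\[
\int_{-\infty}^\infty e^{-i\nu y}e^{-y}z(y)^n\,dy=\frac{\pi}{2\cosh(\pi\nu/2)}\,\frac{(\frac12-\frac{i\nu}2)_{n-1}}{(n-1)!}.
\]
The convolution theorem, applied to the product of $e^{-y}z^n$ and $e^y\phi$, now gives
\begin{equation}
A(k)=\hat\phi(k)+\frac14\int_{-\infty}^\infty\frac{\hat\phi(k-\nu+i)}{\cosh(\pi\nu/2)}\,\Sigma(k,\nu)\,d\nu,
\qquad
\Sigma=\sum_{n\ge1}c_n\sigma_n,\quad \sigma_n=\frac{(\frac12-\frac{i\nu}2)_{n-1}}{(1-ik)_n}.
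\label{A}
\end{equation}
Equations \eqref{spectral} and \eqref{A} are exact at all positions and times.

The product formula $\cosh(\pi\nu/2)=\prod_{j\ge0}[1+\nu^2/(2j+1)^2]$ shows that, for $\Im k\ge-\frac14$,
\begin{equation}
|\sigma_n|\le\frac{(1/2)_{n-1}}{(3/4)_n}\cosh^{1/2}\frac{\pi\nu}2\le Cn^{-5/4}\cosh^{1/2}\frac{\pi\nu}2 .
\label{crude}
\end{equation}
Thus Eq.~\eqref{A} continues $A$ analytically, and $|A(k)|\le Ce^{-\pi|\Re k|/4}$ in every strip $-\frac14\le\Im k\le Y$. We shall need the constant
\begin{equation}
K=\sum_{n\ge1}c_n2^{1-n}=\lambda\,{}_2F_1\big(a+1,b+1;2;\tfrac12\big)=\frac{4\sqrt\pi}{\Gamma(a/2)\Gamma(b/2)} .
\label{K}
\end{equation}
The last form is Gauss's second summation theorem \cite{dlmf}. The first form shows that $K>0$ for every barrier.

\medskip\noindent\textbf{Lemma.} \emph{As $\Re k\to+\infty$, uniformly in each strip $-\frac14\le\Im k\le Y$, there is an asymptotic expansion to all orders,}
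\begin{equation}
e^{\pi k/2}A(k)\sim\sum_{j\ge1}\alpha_jk^{-j},\qquad \alpha_1=\pi K\phi(-i\pi/2)\ne0 .
\label{lemma}
\end{equation}

\noindent\emph{Proof.} Put $r=\Re k$ and $p=k-\nu$, so that $p$ runs over the line $\Im p=\Im k$. By Eq.~\eqref{crude}, the term $\hat\phi(k)$ and the part $|\Re p|>r^{2/3}$ of the integral in Eq.~\eqref{A} are $O(e^{-\eta r^{4/3}})$ for some $\eta>0$. They do not contribute to the expansion. On the remaining part,
\begin{equation}
\sech(\pi\nu/2)=2e^{-\pi k/2}e^{\pi p/2}\left[1+O(e^{-r})\right].
\label{sech}
\end{equation}
With $\zeta=1/k$, write
\[
k\sigma_n=\frac{i}{1+i\zeta}\prod_{j=1}^{n-1}\theta_j,\qquad
\theta_j=\frac{j-\frac12-\frac{i\nu}2}{j+1-ik}=\frac12\,\frac{1-p\zeta+i(2j-1)\zeta}{1+i(j+1)\zeta}.
\]
We split the sum over $n$ at $N=\lfloor r^{2/3}\rfloor$.

For large $r$ we have $\nu^2/4\le r^2/3$, and so
\[
|\theta_j|^2\le\frac{(j-\frac12)^2+r^2/3}{(j+\frac34)^2+r^2}.
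\]
The right side is at most $2/3$ for $j\le r$. For $j\ge3$ it is at most $(j-\frac12)^2/(j+\frac34)^2$, because this ratio exceeds $1/3$. Hence $|\sigma_n|\le C(2/3)^{N/2}(N/n)^{5/4}$ for $n>N$. The sum of these terms decays faster than any power of $r$.

For $n\le N$, regard $k\sigma_n$ as a function of $\zeta$ at fixed $p$. It is analytic in the disc $|\zeta|\le1/[20(n+|p|)]$. There $|\theta_j|\le2/3$, so $|k\sigma_n|\le C(2/3)^n$. For large $r$, the actual value $\zeta=1/k$ lies in the disc of half this radius. By Cauchy's estimates, the Taylor coefficient of order $J$ is at most $C_J(2/3)^n(n+|p|)^J$. The remainder after $J$ terms obeys the same bound multiplied by $|k|^{-J}$. Summing against the bounded $c_n$, we obtain
\[
\Sigma(k,k-p)=\sum_{j=1}^{J}P_j(p)k^{-j}+O\big((1+|p|)^J|k|^{-J-1}\big),
\]
where the $P_j$ are polynomials and $P_1=i\sum_n c_n2^{1-n}=iK$.

Insert this expansion and Eq.~\eqref{sech} in Eq.~\eqref{A}. The Gaussian decay of $\hat\phi$ makes the remainder integrable. It also lets us extend each remaining integral to the whole line and shift it to the real axis. Thus
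\[
\alpha_j=\frac12\int_{-\infty}^\infty P_j(p)\,\hat\phi(p+i)\,e^{\pi p/2}\,dp .
\]
A further shift and Fourier inversion give $\int\hat\phi(p+i)e^{\pi p/2}dp=-2\pi i\,\phi(-i\pi/2)$. This yields $\alpha_1$, which is nonzero because a Gaussian has no complex zeros. \hfill$\square$

\section{Results}

\subsection{Free wavepacket}

We recall the standard solution for $V=0$ \cite{holland}, which serves as the reference. Its amplitude is proportional to $\exp[-\gamma(q-q_0-p_0t)^2/(1+4\gamma^2t^2)]$, so that
\begin{equation}
F_Q^{\rm free}=\frac{4\gamma^2(q-q_0-p_0t)}{(1+4\gamma^2t^2)^2},\qquad
X^{\rm free}=q_0+p_0t+(y-q_0)\sqrt{1+4\gamma^2t^2}.
\label{free}
\end{equation}
The free quantum force points away from the center of the packet and grows linearly with distance. The impulse that it delivers is linear in the initial position $y$.

\subsection{Wavepacket in the Eckart potential}

\noindent\textbf{Result 1.} \emph{Take the packet \eqref{gauss} and the barrier \eqref{eckart}, with any values of the parameters, and fix $t>0$. As $q\to\pm\infty$,}
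\begin{equation}
\Psi(q,t)=K\,\psi_0\!\left(\mp\frac{i\pi}\beta\right)\sqrt{\frac{\pi t}{2i}}\;\frac1{|q|}\,
\exp\left[\frac{i}{2t}\left(|q|+\frac{i\pi}\beta\right)^2\right]\left[1+O(|q|^{-1})\right],
\label{tail}
\end{equation}
\emph{with $K$ given by Eq.~\eqref{K}. In particular, $\Psi$ has no nodes at large $|q|$. There $v=q/t+O(q^{-2})$ and}
\begin{equation}
\boxed{\;F_Q(q,t)=-\frac{\pi}{\beta t}\,\frac{\sgn q}{q^2}+O(|q|^{-3}).\;}
\label{law}
\end{equation}

\noindent\emph{Proof.} The barrier is even and the mirror image of a Gaussian is a Gaussian, so it suffices to treat $q\to+\infty$.

Let $B(k)=e^{\pi k/2}T(k)A(k)$ and $\delta=\min(\frac14,\frac12\Re a)$. The amplitude $T$ is analytic for $\Im k>-\Re a$. Since $a+b=1$, Stirling's series gives it an expansion in powers of $1/k$, with leading term $1$, at both ends of any horizontal strip. By the Lemma, $B$ is therefore bounded in each strip $-\delta\le\Im k\le Y$. As $\Re k\to+\infty$, it has an expansion to all orders that begins with $\alpha_1/k$.

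Write $f(-x,k)=e^{ikx}m(x,k)$. The hypergeometric series shows that $|m-1|\le Ce^{-2\Re x}$ for $\Re x\ge1$ and $\Im k\ge-\frac14$. For real $x\ge1$, substitute $k=x/\tau+\omega$ in Eq.~\eqref{spectral}. Deform the real $\omega$ axis into the path $\mathcal C$ that runs horizontally from $-\infty+i\pi/\tau$ to $i\pi/\tau$, descends to $0$, and follows the real axis to $+\infty$. Nothing is gained at $\Re k\to-\infty$, because there $|e^{ikx-ik^2\tau/2}|\le1$ and $A\to0$. We obtain
\begin{equation}
\Psi=e^{ix^2/2\tau-\pi x/2\tau}\,G(x),\qquad
G(x)=\frac1{2\pi}\int_{\mathcal C}e^{-i\tau\omega^2/2-\pi\omega/2}\,
B\Big(\frac x\tau+\omega\Big)\,m\Big(x,\frac x\tau+\omega\Big)\,d\omega .
\label{G}
\end{equation}

On all of $\mathcal C$, the exponential in the integrand has modulus $e^{-\pi|\Re\omega|/2}$. Thus $G$ extends analytically to the half-strip $\Re x>1$, $|\Im x|<\delta\tau$. Replacing $m$ by $1$ and discarding $|\omega|>|x|/2\tau$ changes $G$ by an amount exponentially small in $|x|$. On the rest of the path we insert the expansion of $B$ and expand each $(x/\tau+\omega)^{-j}$ in powers of $1/x$. The remainder after order $J$ is $O\big((1+|\omega|)^J|x|^{-J-1}\big)$, which is integrable against the exponential. Hence, uniformly in the half-strip,
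\begin{equation}
G(x)\sim\sum_{j\ge1}G_jx^{-j},\qquad
G_1=\frac{\alpha_1\tau}{2\pi}\int_{\mathcal C}e^{-i\tau\omega^2/2-\pi\omega/2}\,d\omega
=\alpha_1\sqrt{\frac{\tau}{2\pi i}}\;e^{-i\pi^2/8\tau}.
\label{Gexp}
\end{equation}
The last integral is evaluated by turning $\mathcal C$ onto the line $e^{-i\pi/4}\mathbb R$. Returning to $q$ and $t$ gives Eq.~\eqref{tail}.

The expansion \eqref{Gexp} holds to all orders in a complex half-strip. Cauchy's formula on discs of fixed radius therefore allows us to differentiate it term by term. Since $G_1\ne0$, we find $S'=q/t+O(q^{-2})$ and
\[
h'=-\frac\pi{\beta t}-\frac1q+O(q^{-2}),\qquad h''=\frac1{q^2}+O(q^{-3}),\qquad h'''=O(q^{-3}).
\]
Substitution in $F_Q=\frac12h'''+h'h''$ proves Eq.~\eqref{law}. \hfill$\square$

\medskip
In ordinary units the coefficient in Eq.~\eqref{law} is $\pi\hbar/\beta t$. It contains neither the mass nor any of $V_0,\gamma,q_0,p_0$. The barrier enters only through the distance $\pi/\beta$ of its nearest poles from the real axis. For the barrier of Ref.~\cite{santana}, which has $V_0=200$ and $\beta=20$, the leading term has magnitude $\pi/(20\,tq^2)$, whereas the classical force is $O(e^{-20|q|})$. Comparison with Eq.~\eqref{free} shows that a barrier of any positive height reverses the sign of the distant quantum force at every $t>0$.

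We next follow individual particles, including those at the back of the packet that never come near the barrier.

\medskip\noindent\textbf{Corollary.} \emph{Fix $t>0$, and let $y\to\pm\infty$ through the initial positions whose trajectories exist on $[0,t]$. The classical force along the trajectory tends to zero uniformly on $[0,t]$, while}
\begin{equation}
X(t,y)=\pm\frac{\beta\gamma t}\pi(y-q_0)^2+O(\ln|y|),\qquad
\int_0^tF_Q\big(X(t',y),t'\big)\,dt'=\pm\frac{\beta\gamma}\pi(y-q_0)^2+O(\ln|y|).
\label{impulse}
\end{equation}

\noindent\emph{Proof.} By symmetry we may take $y\to+\infty$. Let $\mathcal P(L,t')=\int_L^\infty|\Psi(q,t')|^2dq$, so that $\mathcal P(X(t',y),t')=\mathcal P(y,0)$. For fixed $L$, the function $\mathcal P(L,\cdot)$ is continuous, and by Result 1 it is positive on $[0,t]$. Once $\mathcal P(y,0)$ is below its minimum, the trajectory stays to the right of $L$ throughout $[0,t]$. Since $L$ is arbitrary, the claim about the classical force follows.

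Taking logarithms in the conservation law and using Eq.~\eqref{tail}, we find
\[
\frac{2\pi X}{\beta t}+2\ln X=2\gamma(y-q_0)^2+O(\ln y).
\]
This gives $X=O(y^2)$, and then the first formula in Eq.~\eqref{impulse}. By Result 1, $\dot X=X/t+o(1)$. The quantum impulse equals $\dot X-p_0$ minus the classical impulse, which gives the second formula. \hfill$\square$

\medskip
Therefore, the impulse is quadratic in the initial distance, in place of the linear law of the free packet. Its leading term is the same for every $t>0$. The distant particles thus receive a strong outward push at the very start, and are afterwards weakly slowed by the force \eqref{law}.

\subsection{Wavepacket in an arbitrary potential}

The Eckart force is small far from the barrier, but it is not zero. We now treat all of $\mathcal V$. This class includes barriers that vanish exactly around the observed particles, as well as smooth steps, wells and periodic potentials. The region of observation may lie anywhere, in particular at the center of the packet.

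\medskip\noindent\textbf{Result 2.} \emph{Let the packet \eqref{gauss} evolve in two potentials $V_1,V_2\in\mathcal V$. Let $I$ be a nonempty open interval and let $t_1>0$. Suppose that one of the following holds.}

\emph{(a) $p_0\ne0$, and the two quantum forces agree on $I\times[0,t_1)$ wherever both are defined.}

\emph{(b) Both classical forces vanish on $I$. Along a single trajectory of the first system that starts in $I$, the two quantum forces and their first three spatial derivatives agree for $0\le t<t_1$.}

\noindent\emph{Then $V_1-V_2$ is constant on the whole line.}

\medskip
The first two steps of the proof pass from the force to the complex wave function. They use a short-time expansion in the spirit of Runge and Gross \cite{rg}, and the construction of a wave function from its trajectories \cite{holland2}. The last two steps give a whole-line counterpart of the uniqueness theorem of Ref.~\cite{iy}, and are included for completeness. They rest on Hegerfeldt's positive-energy argument \cite{heg} and on the use of a nonvanishing initial value, as in Bukhgeim and Klibanov \cite{bk}.

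\medskip\noindent\emph{Proof. Step 1: the classical forces agree on $I$.} Only case (a) needs an argument. Use the moving coordinate $\xi=q-q_0-p_0t$ and the relative velocity $u=v-p_0$. Near each point of $I\times\{0\}$ neither wave function vanishes, and Eq.~\eqref{hydro} reads
\[
\partial_th=-uh'-\tfrac12u',\qquad \partial_tu=-uu'+F_Q+F_C(\xi+q_0+p_0t).
\]
In both systems $u=O(t)$, and therefore $h'=-2\gamma\xi+O(t^2)$. All functions are smooth, so these Taylor expansions can be differentiated in $\xi$.

Let $\Delta$ denote the difference between the two systems. Put $g(\xi)=\Delta F_C(\xi+q_0)$, $D=\partial_\xi-4\gamma\xi$ and $M=\partial_\xi D$. Since $\Delta F_Q=0$, the two equations give in turn
\[
\Delta u=tg+\frac{p_0t^2}2g'+O(t^3),\qquad
\Delta h=-\frac{t^2}4Dg-\frac{p_0t^3}{12}Dg'+O(t^4).
\]
Inserting the second expansion in Eq.~\eqref{force}, we get
\begin{equation}
0=\Delta F_Q=\tfrac12M\,\Delta h'+O(t^4)=-\frac{t^2}8M^2g-\frac{p_0t^3}{24}M^2g'+O(t^4).
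\end{equation}
As $p_0\neq0$, it follows that $M^2g=M^2g'=0$ on $I-q_0$.

From $M=\partial_\xi^2-4\gamma\xi\partial_\xi-4\gamma$ we have $M\partial_\xi=\partial_\xi(M+4\gamma)$. Thus $M^2g'=0$ says that $(M+4\gamma)^2g$ is constant. The operator $M+4\gamma$ annihilates constants, so $(M+4\gamma)^3g=0$. As polynomials in $M$, the operators $M^2$ and $(M+4\gamma)^3$ are coprime. B\'ezout's identity then gives $g=0$ on $I-q_0$.

Adding a constant to a potential changes neither force. We may therefore assume, in both cases, that $V_1=V_2$ on $I$.

\emph{Step 2: the wave functions agree on an open set.} Consider, for a short time, a trajectory of the first system along which $F=F_C+F_Q$ and its first three spatial derivatives are the same in both systems. By uniqueness for Newton's equation, it is also a trajectory of the second system. Differentiating $\ddot X=F(X,t)$ with respect to $y$ shows successively that $\partial_yX$, $\partial_y^2X$ and $\partial_y^3X$ agree, since they solve the same linear equations with the same initial data.

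The second relation in Eq.~\eqref{lagr} and its first two $y$-derivatives then fix $R$, $R'$ and $R''$ on the trajectory, and hence $Q$. The third relation fixes $S$, and $S'=\dot X$. Therefore $\Psi_1=\Psi_2$ and $\Psi_1'=\Psi_2'$ along the trajectory.

In case (a) this applies to all trajectories that start in a compact subinterval of $I$, and these cover an open set of the $(q,t)$ plane. In case (b), the difference $\Psi_1-\Psi_2$ solves an equation with constant coefficients near the trajectory. It has zero Cauchy data on the smooth curve $q=X(t)$, which is noncharacteristic. By Holmgren's uniqueness theorem \cite{hormander}, it vanishes near that curve. In both cases $\Psi_1=\Psi_2$ on some open rectangle $I_0\times(t_2,t_3)$.

\emph{Step 3: passage to a wave equation.} For $\chi\in C_c^\infty(I_0)$, the spectral theorem gives
\[
\langle\chi,\Psi_1(t)-\Psi_2(t)\rangle=\int e^{-iEt}\,d(\mu_1-\mu_2)(E).
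\]
Here $\mu_j$ is the finite complex spectral measure of $H_j$ for the pair $\chi,\psi_0$, and its support is bounded below. The integral is thus analytic for $\Im t<0$ and continuous up to the real axis. It vanishes on $(t_2,t_3)$, so by Schwarz reflection it vanishes identically. Hence $\mu_1=\mu_2$.

The function $\cos(s\sqrt{2E})$ is entire in $E$ and bounded on both spectra. Consequently the functions $w_j(\cdot,s)=\cos(s\sqrt{2H_j})\,\psi_0$ agree on $I_0$ for every real $s$. They are smooth in $(q,s)$ and satisfy
\[
\partial_s^2w_j=w_j''-2V_jw_j,\qquad w_j(q,0)=\psi_0(q).
\]

\emph{Step 4: the potentials agree everywhere.} Put $W=2(V_1-V_2)$ and $U=\partial_s^2(w_1-w_2)$. Then
\begin{equation}
U''-\partial_s^2U=2V_1U+W\,\partial_s^2w_2,\qquad U(q,0)=-W(q)\psi_0(q).
\label{U}
\end{equation}
Fix $q_*\in I_0$ and $L>0$. Both $U$ and $U'$ vanish at $q=q_*$. D'Alembert's formula, with $q$ as the evolution variable, gives
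\[
U(q,s)=\frac12\int_{q_*}^q d\xi\int_{s-(q-\xi)}^{s+(q-\xi)}\left[2V_1U+W\,\partial_s^2w_2\right](\xi,s')\,ds' .
\]
For $q_*\le q\le q_*+L$, let $\mathcal N(q)$ be the maximum of $|U(q,s)|$ over $|s|\le L-(q-q_*)$. On this interval $|\psi_0|$ has a positive lower bound, so Eq.~\eqref{U} gives $|W(q)|\le C\mathcal N(q)$. Also, $\partial_s^2w_2$ is bounded on the triangle under consideration. It follows that $\mathcal N(q)\le C\int_{q_*}^q\mathcal N(\xi)\,d\xi$.

Gr\"onwall's inequality yields $\mathcal N=0$, and so $W=0$ on $[q_*,q_*+L]$. The same argument applies to the left of $q_*$, and $L$ is arbitrary. \hfill$\square$

\medskip
Taking $V_2=0$ shows that every nonconstant potential in $\mathcal V$ changes the quantum force on a moving Gaussian in every initial window, however short and however remote. This includes the reflectionless potentials. If $V$ vanishes on $I$, then $H^n\psi_0$ equals its free value there for each $n$, so $F_Q-F_Q^{\rm free}$ vanishes on $I$ to all orders in $t$. The effect is then absent from the Taylor series in time, and yet it determines the whole barrier.

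Result 2 also limits the analogy with the Aharonov-Bohm effect suggested in Ref.~\cite{santana}. In that effect the wave is excluded from the field, and different fields with the same flux give the same motion outside. Here the Gaussian overlaps the barrier from the start, and different force fields always give different quantum forces in the window. Therefore, the quantum force in a force-free region carries exactly the information contained in the classical force field elsewhere.

\section{Conclusions}

We have proved that a barrier changes the quantum force where the classical force is negligible, and we have evaluated the change at large distance. For every Gaussian packet and every Eckart barrier, the linear repulsion of the free packet is replaced by the attraction $\pi\hbar/(\beta tq^2)$. Distant particles acquire a momentum that is quadratic in their initial distance and, to leading order, independent of the barrier height. For general smooth potentials, the quantum force on a moving Gaussian in any initial window determines the classical force on the whole line.

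Result 1 is asymptotic. It describes the tails of the packet, which carry little probability, and the distance at which it sets in depends on the time and on the parameters. In the body of the packet the force is given instead by the exact formulas \eqref{force}, \eqref{spectral} and \eqref{A}. Result 2 is a uniqueness statement, and we have not estimated its stability under errors in the data. Both results are one-dimensional.

\end{document}
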